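\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
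\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{The space of hypersurfaces equipped with all of their lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A general hypersurface of degree $2n-3$ in $\PP^n$ contains a finite number $D$ of lines, and ordering them defines a covering space with deck group $\fS_D$. We compute the rational cohomology ring of this cover, with its $\fS_D$ action, in a range of degrees that tends to infinity with $n$. We also determine the corresponding representations for linear spaces of any fixed dimension on complete intersections. The main step is a theorem on general enumerative problems: under an interpolation hypothesis, only partitions with a very long first row occur in low-degree cohomology. As a consequence we find the distribution of the Frobenius permutation of the lines over $\FF_q$, to any prescribed order in $1/q$ once $n$ is large.
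\end{abstract}

\maketitle

\section{Introduction}

The $27$ lines on a cubic surface and the $2875$ lines on a general quintic threefold begin an infinite sequence of enumerative problems. For every $n\ge3$, a general hypersurface of degree $2n-3$ in $\PP^n=\CC P^n$ contains a finite number $D=D(n)$ of lines. Let $U$ be the space of forms of degree $2n-3$ whose hypersurface contains exactly $D$ lines. For $n=3$ these are the smooth cubic forms. Ordering the lines gives a covering space
\[\widetilde U=\{(f,L_1,\dots,L_D)\}\longrightarrow U\]
with group $\fS_D$. The space of hypersurfaces equipped with one line, or with any number of lines, is a quotient of $\widetilde U$.

For cubic surfaces these spaces are well understood. Vassiliev \cite{Vas} showed that $U/\CC^\times$ has the rational cohomology of $\PGL(4,\CC)$. Das \cite{Das} proved that marking one line adds no cohomology, and posed the problem of marking all of them. That problem was solved by Bergvall and Gounelas \cite{BG}. For $n\ge4$, Harris \cite{Har} proved that the monodromy group is $\fS_D$, which is the statement $H^0(\widetilde U;\QQ)=\QQ$. We know of no computation of a higher cohomology group of $\widetilde U$ for $n\ge 4$.

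Our main result determines each cohomology group for all large $n$. We write $\Lambda[\,\cdot\,]$ for an exterior algebra over $\QQ$.

\begin{theorem}\label{main}
For every $k$ and all sufficiently large $n$, there is an $\fS_D$-equivariant map of graded algebras
\[\Lambda[\,b_{ij}: i,j\ge0,\ (i,j)\ne(0,0)\,]\otimes\Lambda[x_5,x_7,x_9,\dots]^{\otimes D}\longrightarrow H^*(\widetilde U;\QQ)\]
that is an isomorphism in degrees $\le k$. Here $b_{ij}$ is invariant and has degree $2i+4j-1$, the class $x_e$ has degree $e$, and $\fS_D$ permutes the $D$ tensor factors.
\end{theorem}

More generally, a \emph{Fano problem} asks for the $h$-planes ($h\ge1$) on a complete intersection of degrees $d_1,\dots,d_\nu\ge2$ in $\PP^n$, where
\begin{equation}\label{fano}
\sum_i\binom{d_i+h}{h}=(h+1)(n-h).
\end{equation}
Its solutions are the zeros of a section of $E=\bigoplus\Sym^{d_i}S^\vee$ on $X=\Gr(h+1,n+1)$, where $S$ is the tautological subbundle. Define $D$, $U$ and $\widetilde U$ as before. Let $\cM$ be the total space of $\Hom(TX,E)$, and let $\Fr\subset\cM$ be the open set of isomorphisms. The derivative of the section at each solution is a point of $\Fr$, so we have a map $\widetilde U\to\Fr^D$.

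\begin{theorem}\label{all-fano}
Fix $h$ and $k$. For all but finitely many Fano problems of $h$-planes, the following hold in degrees $\le k$. The ring $H^*(U;\QQ)$ is the free graded-commutative algebra on $H^{*+1}(\cM,\Fr;\QQ)$, and there is an isomorphism of graded $\fS_D$ representations
\[H^*(\widetilde U;\QQ)\otimes H^*(\Fr^D/\fS_D;\QQ)\cong H^*(U;\QQ)\otimes H^*(\Fr^D;\QQ).\]
\end{theorem}

This determines the character of $H^q(\widetilde U;\QQ)$ for $q\le k$.

\begin{remark}
We give no explicit lower bound for $n$, and we claim nothing about any particular small case such as the quintic threefold. Note also that the definition of $U$ imposes a condition only on the lines. For $n\ge4$ it allows hypersurfaces that are singular elsewhere.
\end{remark}

The stable cohomology of discriminant complements has been computed by Tommasi \cite{Tom}, Aumonier \cite{Aum} and Das--Howe \cite{DH}, and with a fixed number of marked points by Aumonier--Das \cite{AD}. These results need an ampleness hypothesis, and $E$ is not ample. A more serious obstacle is that their methods treat each marking as a linear condition on $f$, whereas $D$ is far larger than the number of coefficients of $f$.

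The new ingredient is Theorem~\ref{depth}, which shows that all the cohomology of $\widetilde U$ in a given degree is detected by a bounded number of markings. Harris produces a transposition in the monodromy group by letting two lines collide. We use the same collision, together with the perversity of vanishing cycles, to control the action of that transposition on higher cohomology. This argument occupies Section~\ref{technical}, and Section~\ref{main-section} deduces the two theorems from it.

\subsection{Applications: intermediate covers and point counts}

In this subsection we consider lines on hypersurfaces, we fix $k\ge5$, and we take $n$ large enough for Theorem~\ref{main}.

\subsubsection*{Cohomology of intermediate covers}
By transfer, Theorem~\ref{main} computes the cohomology of every quotient of $\widetilde U$. In particular it shows exactly how far the theorem of \cite{Das} persists in high dimension.

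\begin{corollary}
For every subgroup $G\subset\fS_D$, the map $H^q(U;\QQ)\to H^q(\widetilde U/G;\QQ)$ is an isomorphism for $q\le4$. For $q=5$ the dimension of its cokernel is one less than the number of orbits of $G$ on the lines. The space of hypersurfaces equipped with one line has cohomology $H^*(U;\QQ)\otimes\Lambda[x_5,x_7,\dots]$ in degrees $\le k$.
\end{corollary}

\subsubsection*{Frobenius acting on the lines}
For $f\in U(\FF_q)$, Frobenius permutes the $D$ lines. The Chebotarev density theorem says that this permutation is uniformly distributed up to an error $O(q^{-1/2})$. Twisted point counts, as used in \cite{CEF}, turn Theorem~\ref{main} into a formula for the deviation from uniformity. Put
\[\theta(q)=\prod_{j\ge3}(1-q^{-j}),\qquad \theta_\sigma(q)=\prod_{\gamma\text{ a cycle of }\sigma}\theta\bigl(q^{|\gamma|}\bigr)\quad(\sigma\in\fS_D).\]

\begin{corollary}
Exclude finitely many characteristics, depending on $n$. The proportion of $f\in U(\FF_q)$ whose Frobenius permutation lies in a conjugacy class $C\subset\fS_D$ is
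\[\frac{\sum_{\sigma\in C}\theta_\sigma(q)}{\sum_{\sigma\in\fS_D}\theta_\sigma(q)}+O_n\bigl(q^{-(k+1)/2}\bigr).\]
The average number of $\FF_q$-lines is $\theta(q)+O_n(q^{-(k+1)/2})$.
\end{corollary}

\begin{proof}
Outside finitely many characteristics, \'etale cohomology agrees with singular cohomology, compatibly with the $\fS_D$ action and the map $\widetilde U\to\Fr^D$. By the trace formula, the number of $f$ with Frobenius in the class $C$ of $\sigma$ is $q^{\dim U}|C|/D!$ times the alternating trace of $(\sigma\,\mathrm{Frob})^{-1}$ on $H^*(\widetilde U)$. Since $H^i$ of a smooth variety has weights $\ge i$ \cite{Del}, degrees above $k$ contribute $O_n(q^{-(k+1)/2})$ to this trace.

The proof of Theorem~\ref{main} shows that, in degrees $\le k$, the module $H^*(\widetilde U)$ is free over $H^*(\Fr)^{\otimes D}$, and that $\fS_D$ acts trivially on its quotient by the augmentation ideal. It also shows that $H^*(\Fr)=\Lambda[x_5,x_7,\dots]$, where $x_{2j-1}$ restricts to the standard generator on a fiber $\GL_{2n-2}$ and so has Frobenius eigenvalue $q^j$. Up to the same error, the trace is therefore $\theta_\sigma(q)$ times a factor $1+O_n(q^{-1/2})$ that does not depend on $\sigma$. This gives the first claim. The second follows in the same way from Proposition~\ref{marked} with $r=1$.
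\end{proof}

\section{Rational cohomology of the ordered cover}\label{main-section}

\subsection{Definitions and setup}

From here on, varieties are complex and coefficients are rational. An \emph{enumerative problem} is a triple $(X,E,V)$, where $X$ is a smooth connected projective variety of dimension $m\ge1$, $E$ is a vector bundle of rank $m$, and $V\subset H^0(X,E)$ is a linear subspace. Write $Z(f)$ for the zero scheme of $f\in V$. If it is finite, it is a local complete intersection (lci) of length $D=\int c_m(E)$. Let $U\subset V$ be the set where $Z(f)$ is finite and reduced, and let $\widetilde U\to U$ be the cover that orders $Z(f)$.

For a finite subscheme $Y\subset X$, write $|Y|$ for its length and $V(Y)$ for the kernel of $V\to H^0(Y,E)$.

\begin{definition}
The problem is \emph{$c$-flexible} if there is a class of finite subschemes, called \emph{free}, with the following properties.
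\begin{enumerate}[label=(\roman*)]
\item The class contains $\emptyset$, is open in the Hilbert scheme, and is closed under passing to subschemes.
\item If $Y$ is free, then $V\to H^0(Y,E)$ is surjective.
\item If $Y$ is free, then the $f\in V(Y)$ for which there is a non-free $Y'$ with $Y\subset Y'\subset Z(f)$ and $|Y'|\le c$ form a set of codimension at least $c$ in $V(Y)$.
\end{enumerate}
\end{definition}

We say that a representation of $\fS_D$ has \emph{depth at most $r$} if each of its irreducible constituents corresponds to a partition $\lambda$ with $\lambda_1\ge D-r$. Equivalently, each constituent has a nonzero $\fS_{D-r}$-fixed vector. By the branching rule, induction from $\fS_{D-j}$ to $\fS_D$ raises depth by at most $j$.

\begin{theorem}\label{depth}
For every $q$ there are integers $c$ and $r$, depending only on $q$, such that $H^q(\widetilde U)$ has depth at most $r$ for every $c$-flexible enumerative problem.
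\end{theorem}

We prove this in Section~\ref{technical}. It applies to our situation because of the following estimate.

\begin{proposition}\label{flexible}
Fix $h$ and $c$. Every Fano problem of $h$-planes with $n$ sufficiently large is $c$-flexible.
\end{proposition}

\begin{proof}
Let $Y=\Spec A\subset X$ be finite. Trivializing $S$ on $Y$ gives a map of graded rings
\[\CC[z_0,\dots,z_n]\to A[u_0,\dots,u_h].\]
Let $R_Y$ be its image. The dimension of $(R_Y)_1$ is the dimension of the linear span of $Y$ in $\CC^{n+1}$. Call $Y$ free if this dimension is $(h+1)|Y|$. The map is then surjective in degree one, hence in every positive degree, so (i) and (ii) hold.

For (iii), join $Y$ to $Y'$ by a chain of subschemes whose lengths increase by one, and stop at the first one that is not free. So we may assume that $Y\subset Y_1\subset Y'$, with $Y_1=\Spec A$ free, $Y'=\Spec A'$ not free, and $|Y'|=|Y_1|+1$. The kernel of $A'\to A$ is one-dimensional. Hence the kernel $I$ of $R_{Y'}\to R_{Y_1}$ is identified with a homogeneous ideal of $\CC[u_0,\dots,u_h]$. Put $a=\dim I_1$, so that $a\le h$.

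We claim that $I_2\ne0$. Otherwise $I_1=I_2=0$, and every form of degree $1$ or $2$ over $A$ has a unique lift to $R_{Y'}$. These lifts respect products. Use the lifts of the $u_i$ as coordinates over $A'$. For $\alpha\in A$, the identities $(\alpha u_i)u_j=(\alpha u_j)u_i$ show that $\alpha u_i$ lifts to $s(\alpha)u_i$, for some $s(\alpha)\in A'$ independent of $i$. Here we use $h\ge1$. The identity $(\alpha u_0)(\beta u_0)=(\alpha\beta u_0)u_0$ shows that $s\colon A\to A'$ is a ring map. So $Y'\to X$ factors through $\Spec A$, which is impossible for a closed embedding. This proves the claim.

Let $d\ge2$. If $a\ge1$, the linear forms in $I$ give
\[1-\frac{\dim I_d}{\binom{d+h}{h}}\le\prod_{i=1}^d\frac{h-a+i}{h+i}\le\Bigl(1-\frac a{h+1}\Bigr)\Bigl(1-\frac a{h+2}\Bigr).\]
If $a=0$, a nonzero quadric in $I$ gives $\dim I_d\ge\binom{d-2+h}{h}$. In both cases
\[\dim I_d\ge\Bigl(\frac a{h+1}+\frac1{(h+1)(h+2)}\Bigr)\binom{d+h}{h}.\]
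Put $e=(h+1)(|Y_1|-|Y|)+a$. By \eqref{fano}, the codimension of $V(Y')$ in $V(Y)$ is at least $(e+\frac1{h+2})(n-h)$.

On the other hand, the span of $Y'$ contains the span of $Y$ with codimension $e$, so it depends on at most $e(n+1)$ parameters. Given its span, $Y'$ is a subscheme of bounded length in a Grassmannian of bounded dimension. The set in (iii) therefore has codimension at least $(n-h)/(h+2)-O_{c,h}(1)$.
\end{proof}

We need two more tools. The first bounds the degenerations that occur in low codimension. Let $Y$ be free, and let $f\in V(Y)$ have finite zero scheme. Write $W(f)$ for the union of the connected components of $Z(f)$ that are nonreduced or meet $Y$. Call $f$ \emph{$\ell$-tame} if $Z(f)$ is finite and $W(f)$ is free of length at most $\ell$. This is an open condition, since for $f'$ near $f$ the scheme $W(f')$ lies in a small deformation of $W(f)$.

\begin{lemma}\label{tame}
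For all $a,s\ge1$ there are $\ell$ and $c$ with the following property. In any $c$-flexible problem, if $Y$ is free and $|Y|\le a$, then the sections that are not $\ell$-tame have codimension at least $s$ in $V(Y)$. Moreover, for $p\le s$, the sections with at least $p$ degenerate zeros outside $Y$ have codimension at least $p$.
\end{lemma}

Here a zero is \emph{degenerate} if $df$ is not invertible there. The proof is in Section~\ref{general}.

The second tool is sheaf-theoretic. Call a bounded constructible complex $K$ on a smooth variety $N$ a \emph{Lefschetz complex} if $K[\dim N]\in{}^pD^{\ge0}$ for the middle perversity. The standard exactness properties of the perverse $t$-structure \cite{BBD}, \cite[Chapter~5]{Dim} give the following.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} If $j$ is a Zariski open immersion and $L$ is a local system, then $Rj_*L$ is Lefschetz.
\item\label{L2} The pullback of a Lefschetz complex along a morphism of smooth varieties is Lefschetz. (Factor the morphism through its graph, and restrict to one smooth divisor at a time.)
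\item\label{L3} If $K$ is Lefschetz and $t$ is a function without critical points, then the vanishing cycle complex $\phi_tK=\operatorname{Cone}(K|_{t=0}\to\psi_tK)$ is Lefschetz on $\{t=0\}$.
\item\label{L4} If $K$ is Lefschetz and $i$ is the inclusion of a closed subset of codimension $\ge s$, then $i^!K$ lies in degrees $\ge s$.
\end{enumerate}
We also use the fact that a $\CC^\times$-equivariant complex on a vector bundle has the same cohomology as its restriction to the zero section.

\subsection{Proof of Theorem~\ref{main} and the role of bounded depth}

In this subsection $(X,E,V)$ is a Fano problem of $h$-planes, with $h$ fixed. Theorem~\ref{depth} reduces us to the spaces $U^{(r)}=\widetilde U/\fS_{D-r}$ with a bounded number $r$ of marked solutions. We compute their cohomology by Vassiliev's resolution of the discriminant, in the sheaf-theoretic form of \cite{DH}.

Let $X^{(p)}\subset X^p$ be the set of $p$-tuples of linearly independent planes. For fixed $p$, the codimension of its complement tends to infinity with $n$. Let $\cZ^{(p)}\to X^{(p)}$ be the vector bundle with fiber $V(\{y_1,\dots,y_p\})$ over $(y_1,\dots,y_p)$. Its total space has dimension $\dim V$. Taking derivatives at the $y_j$ gives a map of vector bundles $g\colon\cZ^{(p)}\to\cM^p|_{X^{(p)}}$. For $J\subset\{1,\dots,p\}$, let $\cM^p_J\subset\cM^p$ be the set where the coordinates in $J$ lie in $\Fr$, and put $\cZ^{(p)}_J=g^{-1}(\cM^p_J)$.

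\begin{lemma}\label{jets}
Fix $p$ and $k$. For large $n$, the map $H^*(\cM^p_J)\to H^*(\cZ^{(p)}_J)$ is an isomorphism in degrees $\le k$.
\end{lemma}

\begin{proof}
We may replace $\cM^p$ by its restriction to $X^{(p)}$. Let $K'$ and $K$ be the derived pushforwards of $\QQ$ from $\cM^p_J$ to $\cM^p$ and from $\cZ^{(p)}_J$ to $\cZ^{(p)}$. Restricting to zero sections gives $H^*(\cZ^{(p)};g^*K')=H^*(\cM^p_J)$. So it suffices to show that the cone of $g^*K'\to K$ lies in degrees $>k$.

Suppose that $f$ is tame with respect to $\{y_1,\dots,y_p\}$. The intersection of $Z(f)$ with the first-order neighborhoods of the $y_j$ lies in $W(f)$, so it is free. Hence $V(\{y_1,\dots,y_p\})$ surjects onto $\bigoplus_j\Hom(\ker df_{y_j},E_{y_j})$. This is the normal space to the orbit of $(df_{y_j})_j$ under $\prod\GL(E_{y_j})$. That group preserves $\cM^p_J$, so smooth base change shows that $g^*K'\to K$ is an isomorphism near $(f,y_1,\dots,y_p)$.

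By Lemma~\ref{tame}, the cone is thus supported in codimension $\ge k+2$ for large $n$. Both complexes are Lefschetz by \ref{L1} and \ref{L2}, and \ref{L4} finishes the proof.
\end{proof}

Put $P^*=H^{*+1}(\cM,\Fr)$, which lies in positive degrees. For $\omega\in H^*(\Fr)$, let $\omega_i\in H^*(\widetilde U)$ be its pullback from the $i$th factor of $\Fr^D$.

\begin{proposition}\label{marked}
Fix $r$ and $k$. For large $n$, the following hold in degrees $\le k$.
\begin{enumerate}
\item There is a linear map $\beta\colon P\to H^*(U)$ that identifies $H^*(U)$ with the free graded-commutative algebra on $P$. For $\omega\in H^{>0}(\Fr)$ with coboundary $\delta\omega\in P$, we have $\beta(\delta\omega)=\sum_i\omega_i$.
\item The cup product map $H^*(U)\otimes H^*(\Fr)^{\otimes r}\to H^*(U^{(r)})$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $s$ much larger than $r+k$. Let $V^\dagger\subset V$ be the complement of the closure of the set of $f$ satisfying at least one of these conditions: $Z(f)$ is infinite; $f$ has at least $s$ degenerate zeros; some set of at most $r+s$ zeros of $f$ is not free. By flexibility and Lemma~\ref{tame}, the complement of $V^\dagger$ has codimension $\ge s$ for large $n$. The same holds for its preimage in $\cZ^{(p)}$ when $p\le r+s$. Indeed, $\cZ^{(p)}\to V$ is quasi-finite where $Z(f)$ is finite, and Lemma~\ref{tame} bounds the rest. So restricting our spaces to $V^\dagger$ does not change their cohomology in degrees $\le2k+2$, and we do so without changing notation.

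Let $B=\cZ^{(r)}_{\{1,\dots,r\}}$, and let $j\colon U^{(r)}\to B$ be the inclusion. Let $\Sigma^{(p)}\subset B^{(p)}=\cZ^{(r+p)}_{\{1,\dots,r\}}$ be the closed set where the last $p$ zeros are all degenerate. It has codimension $\ge p$ by Lemma~\ref{tame}, and it is empty for $p\ge s$. The map $\pi\colon\Sigma^{(1)}\to B$ is finite, with image $B\setminus U^{(r)}$. Put $A=\pi_*\QQ$. Checking on stalks, the Koszul complex
\[\QQ_B\to A\to\Lambda^2A\to\cdots\]
of the section $1$ of $A$ is a resolution of $j_!\QQ$. The sheaf $\Lambda^pA$ is the sign-isotypic part of the compactly supported pushforward of $\QQ$ from $\Sigma^{(p)}$. Since $B$ and $B^{(p)}$ are smooth of the same dimension, Verdier duality gives a spectral sequence
\[E_1^{-p,i}=\Ext^i(\Lambda^pA,\QQ_B)=H^i\bigl(B^{(p)},B^{(p)}\setminus\Sigma^{(p)}\bigr)^{\mathrm{sgn}}\Longrightarrow H^{i-p}(U^{(r)}).\]
This spectral sequence is multiplicative. To see this, note that the diagonal $A\to A\oplus A$ induces a chain map $\Lambda^\bullet A\to\Lambda^\bullet A\otimes\Lambda^\bullet A$ extending $j_!\QQ=j_!\QQ\otimes j_!\QQ$. On $E_1$, the resulting product of $p$ classes from the column $-1$ is the antisymmetrized cup product of their pullbacks to $B^{(p)}$.

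By the codimension bound, $E_1^{-p,i}=0$ for $i<2p$. So only the columns with $p\le k+1$ meet total degree $\le k+1$. For these, Lemma~\ref{jets} and Mayer--Vietoris give
\[H^*\bigl(B^{(p)},B^{(p)}\setminus\Sigma^{(p)}\bigr)=H^*(\Fr)^{\otimes r}\otimes H^*(\cM,\Fr)^{\otimes p}\]
in degrees $\le 2k+2$. Thus, in total degree $\le k+1$, the page $E_1$ is the free graded-commutative $H^*(\Fr)^{\otimes r}$-algebra on $P$, with $P$ in the column $-1$.

When $r=0$, the column $0$ is $H^*(V^\dagger)$, which vanishes in the positive degrees under consideration. So each element $\gamma$ of $P$ survives, and it is represented by a unique class $\beta(\gamma)$. This is the class whose coboundary in $H^{*+1}(V^\dagger,U)$ is the pushforward of $\gamma$ along the finite map $\cZ^{(1)}\to V^\dagger$. Pushforward commutes with coboundary, which gives the formula for $\beta(\delta\omega)$.

For general $r$, the whole construction is pulled back from the case $r=0$ along the \'etale map $B\to V^\dagger$, so $P$ survives again. By multiplicativity, all differentials vanish on classes of total degree $\le k$. Both statements follow.
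\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Here $X=\Gr(2,n+1)$ and $d=2n-3$. In low degrees, $H^*(X)=\QQ[c_1,c_2]$, where $c_i=c_i(S^\vee)$. The fiber of $\Fr\to X$ is $\GL_{2n-2}$, whose cohomology generators $x_{2j-1}$ transgress to nonzero multiples of $\ch_j(E-TX)$. In $K$-theory we have $TX=(n+1)S^\vee-S\otimes S^\vee$. Therefore
\begin{align*}
\ch_1(E-TX)&=\Bigl(\frac{d(d+1)}2-n-1\Bigr)c_1,\\
\ch_2(E-TX)&\equiv-\Bigl(\frac{d(d+1)(d+2)}6-n+3\Bigr)c_2\pmod{c_1}.
\end{align*}
Both coefficients are nonzero, so these two classes freely generate $\QQ[c_1,c_2]$. It follows that, in low degrees, $H^*(\Fr)=\Lambda[x_5,x_7,\dots]$ and the map $H^{>0}(X)\to H^*(\Fr)$ is zero. We obtain exact sequences
\[0\to H^q(\Fr)\xrightarrow{\ \delta\ }P^q\to H^{q+1}(X)\to0\qquad(1\le q\le k).\]
Let $b_{ij}$ be the image under $\beta$ of a lift of $c_1^ic_2^j$. Together with pullback from $\Fr^D$, these classes define the map $\Phi$ of the theorem. Generators of degree above $k$ may be sent to zero.

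By Theorem~\ref{depth} and Proposition~\ref{flexible}, there is an $r\ge k$, independent of $n$, such that the target of $\Phi$ has depth $\le r$ in degrees $\le k$. So does the source, since a monomial of degree $\le k$ involves at most $k$ of the tensor factors. Hence it suffices to show that $\Phi$ is an isomorphism on $\fS_{D-r}$-invariants.

We have $D\ge r+k$ for large $n$, by Lemma~\ref{tame} applied to a free set of $r+k$ points. In degrees $\le k$, the invariants in $H^*(\Fr)^{\otimes(D-r)}$ are then freely generated by the sums $\sum_{i>r}\omega_i$, as $\omega$ runs over a basis of $H^{>0}(\Fr)$. Such a sum differs from $\beta(\delta\omega)$ by an element of $H^*(\Fr)^{\otimes r}$. So the invariants of the source form the free $H^*(\Fr)^{\otimes r}$-algebra on $P$, and Proposition~\ref{marked} says that $\Phi$ maps it isomorphically onto $H^*(U^{(r)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all-fano}]
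For fixed $h$ and $n$ there are finitely many solutions of \eqref{fano}, so we may take $n$ large. The first claim is Proposition~\ref{marked}(1). For the second, both sides have depth $\le r$ in degrees $\le k$, as above. By Proposition~\ref{marked}(2), for each $j\le r$ their $\fS_{D-j}$-invariants are isomorphic as $\fS_j$ representations, both being
\[H^*(U)\otimes H^*(\Fr)^{\otimes j}\otimes H^*(\Fr^D/\fS_D).\]
These data determine a representation of depth $\le r$. Indeed, the $\fS_{D-j}$-invariants of the irreducible representation $\lambda$ vanish for $j<D-\lambda_1$, and for $j=D-\lambda_1$ they form the irreducible representation $(\lambda_2,\lambda_3,\dots)$.
\end{proof}

\section{Bounding the depth}\label{technical}

\subsection{Definitions and plan of attack}

We return to an arbitrary enumerative problem. To prove Theorem~\ref{depth} by induction on the degree, we allow part of the zero scheme to be fixed. For a free lci subscheme $Y$, put
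\[U(Y)=\{f\in V(Y): Z(f)\text{ is the disjoint union of $Y$ and a finite reduced scheme}\}.\]
Let $F(Y)\to U(Y)$ be the cover that orders the $D-|Y|$ zeros outside $Y$. Thus $F(\emptyset)=\widetilde U$. When $Y$ varies in a flat family of free lci subschemes, the $V(Y)$ form a vector bundle and the $U(Y)$ form an open subset of it. So the $F(Y)$ are the fibers of a smooth morphism.

Theorem~\ref{depth} is the case $Y=\emptyset$ of the following.

\begin{proposition}\label{induction}
For all $q$ and $a$ there are $c(q,a)$ and $r(q,a)$ with the following property. In any $c(q,a)$-flexible problem, if $Y$ is free and lci with $|Y|\le a$, then $H^{\le q}(F(Y))$ has depth at most $r(q,a)$ as a representation of $\fS_{D-|Y|}$.
\end{proposition}

It is enough to bound the depth of the classes that change sign when the first two zeros are exchanged. Up to contributions from lower degrees, such a class is detected on the space where these two zeros are held fixed. There the exchange is the monodromy around their collision, so the class comes from vanishing cycles. These are supported where a further degeneration occurs. Perversity then forces their contribution to come from lower degrees as well.

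\subsection{General results on tame sections and smooth families}\label{general}

\begin{proof}[Proof of Lemma~\ref{tame}]
All the subschemes $Y'$ used below satisfy $Y\subset Y'\subset Z(f)$ and have length bounded in terms of $a$ and $s$. Take $c\ge s$ larger than these bounds. After discarding a set of $f$ of codimension $\ge c$, we may assume that every such $Y'$ is free, so that $V(Y')$ has codimension $m(|Y'|-|Y|)$ in $V(Y)$.

\emph{The number of degenerate zeros.} If $f$ has $p$ degenerate zeros outside $Y$, it vanishes on the union of $Y$ and $p$ disjoint nonreduced subschemes of length two. These impose $2mp$ conditions and depend on $(2m-1)p$ parameters. So such $f$ have codimension $\ge p$.

\emph{The embedding dimension.} Suppose that $\dim T_xZ(f)\ge\dim T_xY+s$ at a point $x\in Y$. Choose a subspace of $T_xZ(f)$ containing $T_xY$ with codimension $s$, and add its first-order neighborhood to $Y$. This imposes $sm$ conditions and depends on at most $s(m-s)$ parameters. If $x\notin Y$ and $\dim T_xZ(f)\ge s$, both counts increase by $m$. So outside codimension $s^2$, all tangent spaces of $Z(f)$ have dimension at most $e=\min(m,a+s)$. We assume this from now on.

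\emph{The length at a point.} Put $b=(a+s)^e$, and fix $x\in X$. Let $I\subset\mathcal O_x$ be the ideal of $Y$ if $x\in Y$, and let $I=\fm_x$ otherwise. The scheme $Z(f)$ has length $>b$ at $x$ (possibly infinite) exactly when $(f)+\fm_x^{b+1}$ has colength $>b$. This defines a closed cone $\Omega$ in the jet space $IE_x/\fm_x^{b+1}E_x$, where $E_x$ denotes the stalk.

We claim that $\Omega$ has codimension $\ge s$ along the jets of corank $\le e$. Fix $m-e$ components of the jet with independent differentials, and restrict the other components to their zero locus. This reduces the claim to the case $m=e$. In that case, with local coordinates $z_i$, consider the $s$-dimensional linear space of germs
\[\sum_{j=a+1}^{a+s}t_j\,(z_1^j,\dots,z_e^j).\]
It lies in $IE_x$, and each nonzero member has length at most $b$ at $x$. So it meets the cone $\Omega$ only at the origin, which proves the claim.

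The group of automorphisms of the module $E_x/\fm_x^{b+1}E_x$ preserves $\Omega$, and the tangent space to the orbit of $f$ is the image of $(f)E_x$. Let $Y'$ be the union of $Y$ with the subscheme defined by $(f)+\fm_x^{b+1}$. Its length is at most $a+\binom{e+b}{e}$, so it is free. This says that the jet map from $V(Y\cup\{x\})$ to $IE_x/\fm_x^{b+1}E_x$ is transverse to the orbit at $f$. Hence the preimage of $\Omega$ has codimension $\ge s$ at $f$. If $x\notin Y$, vanishing at $x$ imposes $m$ further conditions, which offsets the $m$ parameters for $x$.

In summary, outside codimension $s$ the scheme $Z(f)$ is finite, and $W(f)$ has at most $a+s$ components, each of length at most $b$. Take $\ell=(a+s)b$. Then $W(f)$ is free by the first paragraph.
\end{proof}

\begin{lemma}\label{nonempty}
If $c$ is large in terms of $a$, then $U(Y)\ne\emptyset$ for every free lci $Y$ with $|Y|\le a$.
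\end{lemma}

\begin{proof}
Choose a tame $f\in V(Y)$. Send a section near $f$ to the part of its zero scheme near $W=W(f)$. This is a map from a neighborhood of $f$ in $V$ to the Hilbert scheme, which is smooth at the lci scheme $W$. Its differential is $V\to H^0(W,E)$, so it is a submersion. It therefore suffices to deform $W$ to the disjoint union of $Y$ and a reduced scheme, and this is a local problem.

Away from $Y$, add a small general constant vector to $f$. At a point of $Y$, write $f=Ag$, where $g$ is a column of $m$ equations for $Y$, and add a small general constant matrix to $A$. The new matrix is invertible at that point, and by Sard's theorem the zeros outside $Y$ are simple.
\end{proof}

\begin{lemma}\label{families}
Let $p\colon\cF\to B$ be a smooth morphism of varieties, and let a finite group $G$ act on $\cF$ over $B$.
\begin{enumerate}
\item Let $K$ be a bounded constructible complex on $B$ lying in degrees $\ge1$. Then every irreducible representation of $G$ in $H^q(\cF;p^*K)$ occurs in $H^{<q}$ of some fiber of $p$.
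\item If $B$ is smooth and connected and $y\in B$ is general, the same holds for the kernel of $H^q(\cF)\to H^q(p^{-1}(y))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a dense open set $j\colon B^\circ\to B$ on which $K$ and $Rp_*\QQ$ have locally constant cohomology sheaves and $Rp_*\QQ$ commutes with base change. Let $i$ be the inclusion of the complement. Since $p$ is smooth, $p^*$ commutes with $i^!$ and $Rj_*$. So there is an exact sequence
\[H^q\bigl(\cF|_{B\setminus B^\circ};p^*i^!K\bigr)\to H^q(\cF;p^*K)\to H^q\bigl(\cF|_{B^\circ};p^*K\bigr).\]
The Leray spectral sequence handles the right-hand term. The complex $i^!K$ again lies in degrees $\ge1$, so Noetherian induction handles the left-hand term. This proves (1).

For (2), use the same sequence with $K=\QQ$. Part (1) applies to $i^!\QQ$, which lies in degrees $\ge2$. Over the connected set $B^\circ$, the kernel of restriction to a fiber is filtered by subquotients of $H^e(B^\circ;R^{q-e}p_*\QQ)$ with $e\ge1$.
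\end{proof}

\subsection{Colliding two solutions}

\begin{proof}[Proof of Proposition~\ref{induction}]
We induct on $q$, for all $a$ at once. For $q=-1$ there is nothing to prove. Let $\ell\ge a+2$ be given by Lemma~\ref{tame} for subschemes of length $a+2$ and codimension $q+1$. Take $c\ge\max(c(q-1,\ell),\ell+q+2)$, large enough for that lemma and for Lemma~\ref{nonempty} with length $\ell$. Put $r'=r(q-1,\ell)$.

Let $D'=D-|Y|$. We may assume $D'\ge2$. Let $\tau=(1\,2)\in\fS_{D'}$, and let $H^-\subset H^q(F(Y))$ be its $(-1)$-eigenspace. We will show:
\begin{equation}\label{goal}
H^-\text{ has depth at most }r'+\ell\text{ as a representation of }\fS_{D'-2}.
\end{equation}
This suffices. A nontrivial irreducible constituent $\lambda$ of $H^q(F(Y))$ meets $H^-$, since transpositions generate $\fS_{D'}$ and are all conjugate. So its restriction to $\fS_{D'-2}$ contains some $\mu$ with $\mu_1\ge D'-2-r'-\ell$. The branching rule gives $\lambda_1\ge\mu_1$, and we can take $r(q,a)=r'+\ell+2$.

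\medskip\noindent\textbf{Step 1: fixing two zeros.}
Let $B\subset X^2$ be the open set of pairs $(y_1,y_2)$ of distinct points outside $Y$ for which $Y\cup\{y_1,y_2\}$ is free. Let $F^\circ\subset F(Y)$ be the open set where the first two zeros lie in $B$. By flexibility its complement has codimension $\ge c$, so $H^q(F^\circ)=H^q(F(Y))$. The map $F^\circ\to B$ is smooth, with fibers $F(Y\cup\{y_1,y_2\})$. By Lemma~\ref{families}(2) and the inductive hypothesis, the kernel of
\begin{equation}\label{restriction}
H^q(F(Y))\to H^q\bigl(F(Y\cup\{y_1,y_2\})\bigr)
\end{equation}
has depth $\le r'$ for general $(y_1,y_2)$. It remains to bound the depth of the image of $H^-$.

\medskip\noindent\textbf{Step 2: the exchange as a monodromy.}
There is a nonreduced subscheme $\eta_0$ of length two, disjoint from $Y$, such that $Y\cup\eta_0$ is free. To see this, take $y\notin Y$ with $Y\cup\{y\}$ free, which is possible since $B\ne\emptyset$. The sections in $V(Y\cup\{y\})$ with $\det df_y=0$ have codimension at most one. By flexibility, one of them vanishes on a free scheme of the required form.

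Choose a smooth algebraic curve $C$ in $\Hilb^2(X\setminus Y)$ through $\eta_0$, transverse to the divisor of nonreduced subschemes and otherwise general. Let $t$ be a local coordinate at $\eta_0$, and write $\eta_t$ for the corresponding subscheme. After shrinking $C$, every $Y_t=Y\cup\eta_t$ is free, and for $t\ne0$ the scheme $\eta_t$ is a pair of points to which Step~1 applies. A small loop around $t=0$ exchanges the two points.

Let $T$ be the monodromy of this loop on $H^q(F(Y_t))$. The loop lifts to a path in $B$ from $(y_1,y_2)$ to $(y_2,y_1)$. Therefore \eqref{restriction} intertwines $\tau$ with $T$. So $T=-1$ on the image of $H^-$, and this image lies in the image of $T-1$.

\medskip\noindent\textbf{Step 3: vanishing cycles.}
Let $N\to C$ be the vector bundle with fibers $V(Y_t)$, and let $N_0=V(Y_0)$. Let $j\colon N^\circ\to N$ be the open set with fibers $U(Y_t)$, including the fiber at $t=0$. Let $L$ be the local system on $N^\circ$ obtained by pushing $\QQ$ forward from the cover with fibers $F(Y_t)$. Put
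\[K=Rj_*L,\qquad\psi=\psi_tK,\qquad\phi=\phi_tK.\]
These complexes carry an action of $\fS_{D'-2}$ and are equivariant for scaling. In particular $H^q(N_0;\psi)$ is the stalk cohomology of $\psi$ at the origin. This is the cohomology of the part of $F(Y_t)$ lying over a ball, for small $t\ne0$, and by scaling it equals $H^q(F(Y_t))$.

The operator $T-1$ factors as the canonical map $\psi\to\phi$ followed by the variation map $\phi\to\psi$ \cite[Section~4.2]{Dim}. So it is enough to bound the depth of $H^q(N_0;\phi)$.

The complex $\phi$ is Lefschetz by \ref{L1} and \ref{L3}. It vanishes on $U(Y_0)$, because $K$ is a local system near that set and $t$ is a submersion. The set $U(Y_0)$ is dense in $N_0$ by Lemma~\ref{nonempty}. So \ref{L4} has two consequences:
\begin{itemize}
\item $\phi$ lies in degrees $\ge1$;
\item $H^q(N_0;\phi)$ injects into the cohomology of $\phi$ on the $\ell$-tame locus, whose complement has codimension $>q$.
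\end{itemize}
The function $|W(f)|$ is upper semicontinuous on the tame locus. Let $i_w\colon S_w\to N_0$ be the inclusion of the set of $\ell$-tame $f$ with $|W(f)|=w$. Filtering by $w$, we are reduced to bounding the depth of $H^q(S_w;i_w^!\phi)$ for each $w\le\ell$.

\medskip\noindent\textbf{Step 4: the strata.}
Let $\cH$ be the scheme of pairs $(t,W)$, where $W$ is a free lci subscheme of length $w$ containing $Y_t$. Let
\[N'=\{(t,W,f):(t,W)\in\cH,\ f\in U(W)\}.\]
The projection $N'\to\cH$ is smooth, and it is surjective by Lemma~\ref{nonempty}. The map $N'\to N$ that forgets $W$ is \'etale, because an open and closed subscheme of $Z(f)$ extends uniquely under deformation.

The preimage of $N^\circ$ in $N'$ is also the preimage of the open set $\cH^\circ\subset\cH$ where $W$ is the disjoint union of $Y_t$ and a reduced scheme. Let $L'$ be the local system on $\cH^\circ$ given by ordering the points of that reduced scheme. Let $\phi'$ be the vanishing cycles, with respect to $t$, of the derived pushforward of $L'$ to $\cH$. Let $L''$ be the local system on $N'$ given by ordering the $D-w$ zeros outside $W$. It is defined on all of $N'$.

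The zeros outside $Y_t$ split into those in $W$ and those outside $W$. So the pullback of $L$ to $N'$ is induced from $L'\otimes L''$ along
\[\fS_{w-|Y|-2}\times\fS_{D-w}\subset\fS_{D'-2}.\]
Derived pushforward along an open immersion and vanishing cycles both commute with smooth pullback and with tensoring by $L''$. Hence the pullback of $\phi$ to $N'$ is induced from $\phi'\otimes L''$. In particular $\phi'$ lies in degrees $\ge1$.

Let $i\colon B_w\to\cH|_{t=0}$ be the closed set where every component of $W$ is nonreduced or meets $Y_0$. Its preimage in $N'$ maps isomorphically onto $S_w$, with inverse $f\mapsto(0,W(f),f)$. Let $p\colon\cF\to B_w$ be the smooth family with fibers $F(W)$. Since $i^!$ commutes with smooth pullback, we conclude that $H^q(S_w;i_w^!\phi)$ is induced from
\[H^q(\cF;p^*i^!\phi').\]
The complex $i^!\phi'$ lies in degrees $\ge1$. By Lemma~\ref{families}(1), every $\fS_{D-w}$-constituent of this group occurs in $H^{<q}(F(W))$ for some free lci $W$ of length $w\le\ell$. By the inductive hypothesis it has depth at most $r'$. Induction to $\fS_{D'-2}$ raises the depth by at most $w-|Y|-2\le\ell$. This proves \eqref{goal}.
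\end{proof}

\end{document}
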